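\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The normal matrix model with cubic potential\\ at and beyond the second critical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuijlaars and Tovbis obtained strong asymptotics for the orthogonal polynomials of the cubic
normal matrix model between the first critical time $t_*=1/8$ and a second critical time $t_{**}$,
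which they located numerically. We treat all remaining supercritical times $t\ge t_{**}$.

We show that $t_{**}$ is the root of $t\log t=1+t$ and that the Boutroux curve continues to all
later times. The zeros then accumulate on a rotated star with six whiskers. There is exactly one
more critical time, at which the whiskers disappear.

Strong asymptotics are proved for every $t\ge t_{**}$, both critical times included, and for all
large degrees. The leading term is a quotient of theta functions for $t>t_{**}$ and is algebraic
for $t=t_{**}$. Spurious zeros occur only for even degrees.
\end{abstract}

\section{Introduction}

In the normal matrix model with potential $V(z)=z^3/3$ the eigenvalues formally have the weight
$e^{-\frac nt(|z|^2-2\Re V(z))}$, which is not integrable. For small $t>0$ one may use a cut-off
\cite{EF}. Bleher and Kuijlaars \cite{BK} replaced the planar integral by a Hermitian form that
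exists for every $t>0$. They found the strong asymptotics of its orthogonal polynomials $P_{n,n}$
for $t<t_*=1/8$, where the zeros tend to a star on the rays $z^3\ge0$. Other potentials are
treated before criticality in \cite{BS,KL}.

Kuijlaars and Tovbis \cite{KT} went past $t_*$. They selected a spectral curve by the Boutroux
condition and showed that two whiskers grow from each end of the star. Their results hold for
$t_*<t<t_{**}$, where $t_{**}\approx3.6$ is the time at which the star and the droplet collapse
to the origin. Their asymptotic formula is valid for the degrees $n$ at which a certain theta
function stays away from zero.

The present paper covers $t_{**}\le t<\infty$. After $t_{**}$ a new star grows on the opposite
rays $z^3\le0$. It carries the whiskers until a third critical time $t_{***}$, and from then on
only the star is left. Together with \cite{KT}, this gives strong asymptotics at every
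supercritical time. We keep $t$ fixed throughout. The first critical time $t=t_*$ and double
scaling limits are not considered.

Several related problems have been studied. Multiple orthogonal polynomials for a pure cubic weight
are analyzed in \cite{MS}. The recurrence coefficients of the cubic normal matrix model satisfy a
discrete Painlev\'e equation, see \cite{AN} for asymptotic solutions. With the opposite sign this
equation is studied in \cite{CDHM,FH}, where it is connected with Painlev\'e V. That connection
suggests a $2\times2$ problem behind the $3\times3$ Riemann--Hilbert (RH) problem of \cite{BK,KT},
and our proof uses such a problem.

\section{Statement of results}

\subsection{Spectral curves and Boutroux condition}

We write $T=1+t$ and $\omega=e^{2\pi i/3}$. The spectral curve of \cite{BK,KT} is
\begin{equation}\label{curve}
\xi^3-z^2\xi^2-Tz\xi+z^3+A=0,\qquad A\in\R.
\end{equation}
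It satisfies the \emph{Boutroux condition} if all periods of $\xi\,dz$ are imaginary. Let $\xi_1$
be the solution with $\xi_1=z^2+t/z+O(z^{-4})$ at infinity. The discriminant of \eqref{curve} is
$Q(z^3)$, where
\[ Q(w)=4w^3+(t^2+20t+4A-8)w^2+(4T^3+18At-36A)w-27A^2 . \]
For $0<x<1$ let $y(x,t)$ be the real solution of
\begin{equation}\label{ydef}
x^2y^3+3x(1-x)y=(1-x)\Big(1-2x-\frac9{1+t}\Big).
\end{equation}

\begin{theorem}\label{thm1}
\begin{enumerate}
\item[\rm(a)] The second critical time of \cite{KT} is the positive solution of $t\log t=1+t$.
Thus $t_{**}=3.5911\ldots$.
\item[\rm(b)] The Boutroux condition holds for some $A<0$ if and only if $t>t_{**}$. This negative
value $A(t)$ is unique. With $A(t_{**})=0$ it is continuous on $[t_{**},\infty)$.
\end{enumerate}
From now on let $t\ge t_{**}$ and $A=A(t)$.
\begin{enumerate}
\item[\rm(c)] The equation $\int_0^1y(x,t)\,dx=0$ has exactly one solution $t_{***}>8$. For
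$t<t_{***}$ the polynomial $Q$ has a zero $w_2$ with $\Im w_2>0$. For $t\ge t_{***}$ it has one
positive zero and two negative zeros $w_3\le w_2$, which coincide only for $t=t_{***}$.
\item[\rm(d)] The function $\xi_1$ is analytic outside $\Sigma_1=\{z\mid z^3\in K\}$, where
\[ K=\begin{cases}[w_0,0]\cup\gamma\cup\overline\gamma,& t_{**}\le t<t_{***},\\
[w_0,0]\ \text{ with } w_0=w_2,& t\ge t_{***}.\end{cases} \]
In the first case $\gamma$ is an analytic arc in the upper half plane from $w_2$ to a point
$w_0\le0$, and $w_0=0$ exactly when $t=t_{**}$. Moreover
\[ d\mu_1(z)=\frac1{2\pi it}\big(\xi_{1,-}(z)-\xi_{1,+}(z)\big)\,dz \]
is a probability measure with support $\Sigma_1$.
\end{enumerate}
\end{theorem}

The proof is in section \ref{sec3}. Numerical quadrature gives $t_{***}\approx10.4$; this value
is not used below.

\subsection{Orthogonal polynomials}

Let $\Gamma_k$ run from $e^{(2k-1)\pi i/3}\infty$ to $e^{(2k+1)\pi i/3}\infty$, with indices
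modulo $3$. The Hermitian form of \cite{BK} is
\begin{equation}\label{form}
\langle f,g\rangle=\frac1{2\pi i}\sum_{k=0}^2\int_{\Gamma_{k+1}-\Gamma_{k-1}}dz
\int_{\overline\Gamma_k}d\zeta\,f(z)\overline g(\zeta)\,e^{-\frac nt(z\zeta-\frac13z^3-\frac13\zeta^3)}.
\end{equation}
Write $n=3m+j$ with $j\in\{0,1,2\}$ and put
\[ \mathcal P_n=\{P(z)=z^jp(z^3)\mid \deg p\le m,\ \langle P,z^k\rangle=0\text{ for }0\le k<n\}. \]
The form is invariant under $z\mapsto\omega z$. So if there is a monic orthogonal polynomial of
degree $n$, then averaging gives one in $\mathcal P_n$, and this is the one we call $P_{n,n}$.

For $t>t_{**}$ the cubic
\begin{equation}\label{Rdef}
R(u)=u(u-T)^2+4A(u-1)
\end{equation}
has zeros $u_1<0<1<u_2<u_3$. Define $C>0$ by $2C\int_0^{u_2}(uR)^{-1/2}du=1$, and let
\[ v_1=\int_0^1\frac{C\,du}{\sqrt{uR}},\qquad \tau=2i\int_{u_2}^{u_3}\frac{C\,du}{\sqrt{|uR|}},\qquad
\beta=\frac13+\frac1{6\pi t}\int_{u_2}^{u_3}\sqrt{\frac{|R|}u}\,\frac{du}{u-1}. \]
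Let $\vartheta_3(x)$ and $\vartheta_2(x)$ be the sums of $e^{\pi i\tau k^2+2\pi ikx}$ over
$k\in\Z$ and over $k\in\Z+\frac12$. On the simply connected domain
$\overline\C\setminus\Sigma_1$ we set
\begin{equation}\label{Theta}
v=v_1+\int_\infty^z\frac{3C\,dz}{3\xi_1^2-2z^2\xi_1-Tz},\qquad
\Theta_n=\frac{\vartheta(v-\frac12v_1+n\beta)}{\vartheta_3(v-\frac12v_1)},
\end{equation}
where $\vartheta=\vartheta_2$ for even $n$ and $\vartheta=\vartheta_3$ for odd $n$.

For $t=t_{**}$ we put $X=z^2/(T\xi_1-z^2)$ and define instead
\begin{equation}\label{Thetacrit}
\Theta_n=\begin{cases}1,&j=0,\\ X^{-1/3}+(-1)^{n+1}2^{-1/2}\,(tX)^{2/3},&j=1,\\ X^{1/3},&j=2.\end{cases}
\end{equation}
In both cases let
\[ M_n(z)=\frac{\Theta_n\,\xi_1}{(3\xi_1^2-2z^2\xi_1-Tz)^{1/2}},\qquad g_1(z)=\int\log(z-x)\,d\mu_1(x). \]
All roots are taken positive for large positive $z$.

\begin{theorem}\label{thm2}
Let $t\ge t_{**}$. Put $\varepsilon_n=1/n$ if $t>t_{**}$ and $\varepsilon_n=n^{-1/3}$ if
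$t=t_{**}$. For all large $n$ the space $\mathcal P_n$ is one-dimensional, and it is spanned by a
polynomial $\widehat P_n$ with
\begin{equation}\label{main}
\widehat P_n(z)=\big(M_n(z)+O(\varepsilon_n)\big)e^{ng_1(z)},\qquad n\to\infty,
\end{equation}
uniformly on compact subsets of $\overline\C\setminus\Sigma_1$.
\end{theorem}

The proof is in section \ref{sec4}. The leading coefficient of $\widehat P_n$ is
$M_n(\infty)+O(\varepsilon_n)$. Along any sequence on which $M_n(\infty)$ stays away from zero,
$P_{n,n}$ therefore exists and satisfies \eqref{main} with $M_n/M_n(\infty)$ in place of $M_n$.

\begin{corollary}
Let $t\ge t_{**}$. The normalized zero counting measures of $\widehat P_n$ tend to $\mu_1$ along
the full sequence. For large $n$, at most three zeros lie outside a given neighborhood of
$\Sigma_1$, and none does if $n$ is odd. The polynomial $P_{n,n}$ exists for all large odd $n$,
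and for all large $n$ if $t=t_{**}$.
\end{corollary}

\begin{proof}
We use the notation of section \ref{sec31}. The $M_n$ form a normal family. Each limit has at most
one zero as a function of $z^3$, and it comes from $\Theta_n$. The real points of the first sheet
are joined to $\infty_1$ by real points with $w\ne0$. So they have $v$ real if $t>t_{**}$, and
$X>0$ if $t=t_{**}$. For odd $n$ the zero of $\Theta_n$, if any, is a real point with
$v\in\R+\tau/2$, respectively $X<0$, and hence is not on the first sheet. Also $X(\infty)=1/t$, so
\eqref{Thetacrit} does not vanish at infinity. Now apply Hurwitz's theorem. Every limit of the
counting measures has the same potential as $\mu_1$ outside $\Sigma_1$, a set of area zero, and
thus equals $\mu_1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\subsection{The Riemann surface}\label{sec31}

Following \cite[section 5.1]{KT}, we divide by the rotational symmetry. With $w=z^3$ and
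$\eta=z\xi$ we obtain the surface $\mathcal S$ of
\begin{equation}\label{S}
S(w,\eta)=\eta^3-w\eta^2-Tw\eta+w^2+Aw=0 .
\end{equation}
Put $s=\eta/w$ and $u=1/s$. Then $3\xi\,dz=s\,dw$, and the Boutroux condition says that $s\,dw$
has imaginary periods on $\mathcal S$. Substituting $w=u\eta$ in \eqref{S} gives
\begin{equation}\label{param}
\eta=\frac{u(T-u+r)}{2(1-u)},\quad r^2=\frac{R(u)}u,\quad
s\,dw=d\eta+\frac{T-u+r}{2(1-u)}\,du,\quad \frac{dw}{S_\eta}=\frac{du}{ur}.
\end{equation}
If $A<0$, then $R(0)>0$, $R(1)>0$ and $R(T)<0$. So the zeros of $R$ lie as stated after
\eqref{Rdef}, and $\mathcal S$ has genus one. As a function of $u$ we take $r$ analytic off
$[u_1,0]\cup[u_2,u_3]$ with $r(1)=t$; then $r\sim-u$ at infinity. If $A=0$, then $\mathcal S$ is
the $u$-sphere and $r=T-u$. In both cases $S$ is irreducible. We write
\[ \varphi(u)=\int_0^u\frac{T-x+r(x)}{2(1-x)}\,dx,\qquad \Phi=\eta+\varphi, \]
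so that $d\varphi=-w\,ds$ and $d\Phi=s\,dw$. The point $\infty_1$, where $\eta\sim w\to\infty$,
is $(u,r)=(1,t)$.

For $A<0$ the function $v$ in \eqref{Theta} is the Abel map $C\int_0^u du/(ur)$, with periods $1$
and $\tau$. It maps the upper half plane $\C_+$ onto the rectangle with opposite corners $0$ and
$(1+\tau)/2$. Above $u=\infty$ lie a double pole $\infty_2$ of $w$, where $r\sim-u$, and the point
$e=(-A,0)$. The only zero of $w$ is a triple zero at $u=0$. Abel's theorem gives
$v(\infty_2)=(1+\tau-v_1)/2\equiv-v(e)$. Hence the denominator in \eqref{Theta} vanishes exactly
at $e$.

\begin{lemma}\label{roots}
Let $A\le0$.
\begin{enumerate}
\item[\rm(a)] For $w\in\C_+$, two roots $\eta_1,\eta_2$ of \eqref{S} lie in $\C_+$, and the third
root $\eta_3$ lies in the lower half plane $\C_-$.
\item[\rm(b)] For $w>0$, one root has $s>1$ and the other two have $\Re s<1$.
\item[\rm(c)] The real solutions with $w<0$ form the graph of a function of $\eta\in(-\infty,0)$,
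with limits $-\infty$ and $0$ at the ends.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S=w^2-(\eta^2+T\eta-A)w+\eta^3$, and $\eta^2+T\eta-A>2\eta^{3/2}$ for $\eta>0$. So for
real $\eta$ both roots $w$ are real. They are nonnegative if $\eta\ge0$ and have opposite signs if
$\eta<0$. This gives (c). It also gives (a), because $\eta\sim w,\pm w^{1/2}$ at infinity. The
equation for $s$ is
\begin{equation}\label{seq}
w^2s^2(s-1)-Tws+w+A=0 .
\end{equation}
Its roots add up to $1$, and for $w>0$ the left side is negative at $s=1$. This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{thm1} (a) and (b)}

In \cite[section 3.2]{KT} the time $t_{**}$ is defined as follows. For $A=0$ the continuous
function $t\mapsto\Re\int_0^{z_2}(\xi_1-\xi_2)\,dz$ is negative on $[t_*,t_{**})$ and zero at
$t_{**}$; here $z_2$ is a branch point joining $\xi_1$ to another solution $\xi_2$. Three times
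this function is the increment of $\Re\Phi$ between two points of $\mathcal S$ above $w=0$. For
$A=0$ we have $\varphi=u-t\log(1-u)$. The points above $w=0$ are $u=0$ and $u=T$, where $\Re\Phi$
equals $0$ and $T-t\log t$. Being nonzero, the increment is $\pm(T-t\log t)$ on $[t_*,t_{**})$. By
continuity $t_{**}$ is a zero of $1+t-t\log t$, and there is only one positive zero. This proves
(a).

Let $A<0$. By \eqref{param} the residues of $s\,dw$ are real, its period around $[u_2,u_3]$ is
imaginary, and its period around $[0,u_2]$ has real part
\[ h(t,A)=\mathrm{p.v.}\int_0^{u_2}\frac{r(u)}{1-u}\,du . \]
So the real part of every period is an integer multiple of $h$, and the Boutroux condition is
$h=0$. Since $uR\le T^2+|A|$ on $(0,1)$,
\[ \frac{\partial h}{\partial A}=-2\int_0^{u_2}\frac{du}{\sqrt{uR}}\le-\frac2{\sqrt{T^2+|A|}} . \]
As $A$ goes from $-\infty$ to $0$, the function $h$ therefore decreases strictly from $+\infty$ to
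\[ h(t,0)=\mathrm{p.v.}\int_0^T\frac{T-u}{1-u}\,du=T-t\log t. \]
This is negative exactly for $t>t_{**}$. As $h$ is jointly continuous for $A\le0$, part (b)
follows. \qed

\subsection{Proof of Theorem \ref{thm1} (c)}

By \eqref{ydef} the integral $I(t)=\int_0^1y\,dx$ is strictly increasing, and $I(8)<0$. As
$t\to\infty$ we have $y\to\sqrt{(1-x)/x}\;y_0$, where $y_0^3+3y_0=(1-2x)/\sqrt{x(1-x)}$. The
function $y_0$ is odd about $x=\frac12$ and positive for $x<\frac12$. Hence $I(\infty)>0$, and
$t_{***}$ exists and is unique.

Put $A_3=T(8-t)/3$. The discriminant of $Q$ is (compare \cite[section 3.1]{KT})
\[ 432\,(A-A_3)^3\big(16A^2-(1+20t-8t^2)A+tT^3\big). \]
The last factor is positive for $t>1/8$, since its discriminant is $(1-8t)^3$. So we need the sign
of $A(t)-A_3$. It is negative for $t_{**}\le t\le8$, and for $t>8$ it is the sign of $h(t,A_3)$.

Let $t>8$ and $A=A_3$. The substitution $w=-3Tx$, $s=(1+y)/3$ turns \eqref{seq} into \eqref{ydef}.
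There is a single point of $\mathcal S$ above each of $w=0$ and $w=-3T$, and $-3T$ is a double
zero of $Q$. Go from $-3T$ to $0$ along the real root and return along a nonreal root. This is a
cycle, and the real part of its period is $\frac32TI(t)$, because the three values of $y$ add up
to zero. Thus $\frac32TI(t)=k\,h(t,A_3)$ with an integer $k$. The cycle varies continuously with
$t$, so $k$ is constant, and $k\ne0$ since $I\not\equiv0$.

It follows that $A(t)-A_3$ vanishes only at $t_{***}$, where it becomes positive. Finally
$Q(0)<0$ for $A<0$. So $Q$ has a positive zero, and the two real zeros that leave $-3T$ at
$t_{***}$ stay negative. \qed

\subsection{Proof of Theorem \ref{thm1} (d)}\label{sec34}

The function $G=\Re\Phi$ is single-valued on $\mathcal S$ and invariant under conjugation. It
vanishes above $w=0$; for $t=t_{**}$ this follows from (a). We write $s_k$ and $G_k$ for the
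branches that belong to $\eta_k$.

Suppose that \eqref{seq} has only one real root $s_0$ on the interval $(w,0)$. Let $\Lambda(w)$ be
the value of $G$ at the real root minus its value at the nonreal roots. Then
\[ \Lambda(0)=0,\qquad \Lambda'=\tfrac12(3s_0-1). \]
By \eqref{seq}, the number $s=\frac13$ is a root only if
\begin{equation}\label{quad}
2w^2+9(t-2)w-27A=0 .
\end{equation}

\paragraph{Case $t<t_{***}$.}
Here $\Lambda$ is defined on the whole negative axis. By Rolle's theorem it has at most two
negative zeros, and at most one if $A=0$. By Lemma \ref{roots}(a), the simple branch point $w_2$
joins $\eta_1$ and $\eta_2$. So $|G_1-G_2|$ is well defined and subharmonic in $\C_+$. Its zero
set consists of analytic arcs that meet only at $w_2$, where three of them start.

On the negative axis $|G_1-G_2|=|\Lambda|$, and on the positive axis it is positive by Lemma
\ref{roots}(b). Near infinity the zero set is a single arc, since $s_1-s_2\to1$. If $A<0$, then
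\[ |G_1-G_2|\sim3|A|^{1/3}\Re\big((1-\omega)w^{1/3}\big)>0\qquad\text{as } w\to0,\ w\in\C_+, \]
so that no arc ends at $0$. By the maximum principle no closed curve can be formed from zero arcs.
The three arcs from $w_2$ thus have three different endpoints, and they must use all available
ones. These are $\infty$ and two zeros $w_0'<w_0\le0$ of $\Lambda$, with $w_0=0$ exactly when
$A=0$. Let $\gamma$ be the arc that ends at $w_0$.

Continue $\eta_1\sim w$ from infinity to $\C_+\setminus\gamma$. It is real on $(0,\infty)$ and on
$(-\infty,w_0)$. It is nonreal on $(w_0,0)$, because $\eta_1$ and $\eta_2$ are interchanged across
$\gamma$. By reflection $\eta_1$ is analytic off $K$. A further zero arc would close a curve, so
$G_1>G_2$ in the region between $\gamma$ and the positive axis. The analytic continuation of
$G_1-G_2$ changes sign across $\gamma$, and the labels are interchanged. Therefore $G_1>G_2$ on
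both sides of $\gamma$.

\paragraph{Case $t\ge t_{***}$.}
There is no branch point in $\C_+$. For $t>t_{***}$, the negative $w$ with three distinct real
roots are those in $(w_3,w_2)$. So the function in Lemma \ref{roots}(c) increases to $w_2$,
decreases to $w_3$, and increases to $0$. Hence $\eta_1$ is the smallest real root on
$(-\infty,w_2)$ and is nonreal on $(w_2,0)$. For $t=t_{***}$ there is a cube root branch point at
$w_2$, and the same conclusion holds. Again $\eta_1$ is analytic off $K$.

\medskip
In both cases $G_1$ is continuous in $\C$. Along $\gamma$ and $\overline\gamma$ it is locally the
maximum of two different harmonic functions. The same is true along $(w_0,0)$, where its normal
derivative from above is $-\Im\eta_1/w>0$. So $G_1$ is subharmonic, and $\Delta G_1$ has support
$K$. Since $G_1=\Re w+t\log|w|+O(1)$ at infinity,
\begin{equation}\label{Gg}
G_1(z^3)=\Re z^3+3t\int\log|z-x|\,d\mu_1(x)+\text{const}
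\end{equation}
for a probability measure $\mu_1$ with support $\Sigma_1$. Differentiation and the
Sokhotski--Plemelj formula give its density. \qed

\medskip
We record three facts for later use.

\begin{lemma}\label{facts}
\begin{enumerate}
\item[\rm(a)] If $t>t_{**}$, then $\Lambda'$ is positive near $0$ and has at most one zero in
$(w_0,0)$.
\item[\rm(b)] If $t_{**}<t<t_{***}$, then the three roots $s$ at $w_0$ are not collinear. The
three local branches of $G$ agree at $w_0$, and each equals $G_1$ in one of the sectors formed by
$K$.
\item[\rm(c)] If $t\ge t_{***}$, then just to the left of $w_2$ the root $s_1$ has the largest
real part.
\end{enumerate}
\end{lemma}

\begin{proof}
For $A<0$ we have $s_0\to+\infty$ as $w\to0-$. If $t_{**}<t<t_{***}$, then by Rolle's theorem the
solutions of \eqref{quad} lie in $(w_0',w_0)$ and $(w_0,0)$. So $\Lambda'(w_0)\ne0$, and (a) and
(b) follow from the description of $\eta_1$ above. If $t\ge t_{***}$, then the middle root passes
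from one outer root to the other on $[w_3,w_2]$. It equals the mean $\frac13$ somewhere, which
accounts for one solution of \eqref{quad} and gives (a). Part (c) holds since $w<0$ and $\eta_1$
has the smallest real part there.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec4}

\subsection{Asymptotics near the positive axis}

Let $\lambda=n/(3t)$. In this section $\Phi$ denotes the branch that belongs to $\eta_1$, and
$M_n$ is viewed as a function of $w$.

\begin{proposition}\label{prop}
For large $n$ we have $\dim\mathcal P_n=1$. There are generators $P_n$ such that
$\psi_n(w)=P_n(w^{1/3})e^{\lambda w}$ satisfies
\[ \widetilde M_n:=\psi_ne^{-\lambda\Phi}=M_n+O(\varepsilon_n) \]
uniformly in a complex neighborhood of each point of $(0,\infty)$.
\end{proposition}

We postpone the proof to section \ref{sec5}. By \eqref{Gg} we have
$\widetilde M_n=\widehat P_ne^{-ng_1}$ for a constant multiple $\widehat P_n$ of $P_n$. So
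$\widetilde M_n$ is analytic in $\overline\C\setminus K$, and we must extend the estimate to this
domain. It is enough to show that every subsequence has a further subsequence for which the
estimate holds. We therefore pass to subsequences without comment.

\subsection{A differential equation}

Let $\mathcal D=\lambda^{-1}w\,d/dw$, and write $S(w,\mathcal D)$ with the powers of $\mathcal D$
on the right.

\begin{lemma}
There are polynomials $\alpha_n$ and $\alpha_{l,n}$ of bounded degree with
$\alpha_n\to\alpha\not\equiv0$ and $\alpha_{l,n}=O(1/n)$, such that
\begin{equation}\label{ode}
\Big(\alpha_n(w)S(w,\mathcal D)+\sum_{l=0}^2\alpha_{l,n}(w)\mathcal D^l\Big)\psi_n=0 .
\end{equation}
\end{lemma}

\begin{proof}
With $D=\frac tn\frac d{dz}+z^2$, integration by parts gives the structure relations
$\langle zf,g\rangle=\langle f,Dg\rangle$ and $\langle Df,g\rangle=\langle f,zg\rangle$ of
\cite{BK}. Consider the twenty polynomials $z^{3k}(zD)^lP_n$ with $0\le k\le4$ and $0\le l\le3$.
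They lie in $z^j\C[z^3]$, have degree at most $n+21$, and are orthogonal to all polynomials of
degree less than $n-33$. The space with these properties has dimension at most $19$, because
$7+11$ more linear conditions reduce it to $\mathcal P_n$. So the twenty polynomials are linearly
dependent.

The operator $zD$ on $P_n$ corresponds to $\mathcal D$ on $\psi_n$. We obtain a nontrivial
equation of the form \eqref{ode}, and normalize it so that the largest coefficient of the four
polynomials has modulus one. By Proposition \ref{prop} and Cauchy's estimates, there is a disk on
which $\widetilde M_n$ is bounded away from zero and $\mathcal D^l\psi_n/\psi_n=\eta_1^l+O(1/n)$.
There $\sum_l\alpha_{l,n}\eta_1^l=O(1/n)$. As $S$ is irreducible, $1,\eta_1,\eta_1^2$ are linearly
independent over $\C[w]$. Hence $\alpha_{l,n}=O(1/n)$, and $\alpha_n$ has a nonzero limit.
\end{proof}

Let $E$ be the finite set of zeros of $wQ(w)\alpha(w)$.

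\begin{lemma}\label{wkb}
Each point outside $E$ is the center of a disk on which \eqref{ode} has a basis of solutions
$k_{i,n}e^{\lambda\Phi_i}$, $i=1,2,3$. Here the $\Phi_i$ are the local branches of $\int s\,dw$,
and $k_{i,n}$ and $1/k_{i,n}$ are analytic and uniformly bounded.
\end{lemma}

\begin{proof}
This is the classical WKB construction. The vector $(\psi,\mathcal D\psi,\mathcal D^2\psi)$ solves
a first order system with matrix $\lambda B(w)+O(1)$, where $B$ has the distinct eigenvalues
$s_i$. Diagonalizing $B$ and then applying a transformation $I+O(1/\lambda)$ brings the matrix to
$\diag(\lambda s_i+d_{i,n})+O(1/\lambda)$ with bounded $d_{i,n}$.

Look for a solution $(\mathbf e_k+\mathbf x)\exp\int(\lambda s_k+d_{k,n})\,dw$, where
$\mathbf e_k$ is a unit coordinate vector. For $i\ne k$ the function $\Phi_i-\Phi_k$ maps a small
closed disk conformally onto a convex set. Integrate the equation for $x_i$ from the point where
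$\Re(\Phi_i-\Phi_k)$ is largest, along preimages of line segments. Integrate the equation for
$x_k$ from the center. The resulting integral operator has norm $O(1/\lambda)$, so there is a
solution with $\mathbf x=O(1/\lambda)$.
\end{proof}

\subsection{Logarithmic asymptotics}

By Proposition \ref{prop} and the Bernstein--Walsh inequality, the subharmonic functions
$\lambda^{-1}\log|\psi_n|$ are at most $\Re w+t\log(1+|w|)+O(1)$. We may assume that they converge
in $L^1_{\rm loc}$ to a subharmonic function $U$, and $U=G_1$ near $(0,\infty)$.

On a disk as in Lemma \ref{wkb}, write $\psi_n=\sum_ic_{i,n}k_{i,n}e^{\lambda\Phi_i}$. By Cramer's
rule the $c_{i,n}$ grow at most exponentially, so we may assume
$\lambda^{-1}\log|c_{i,n}|\to c_i\in[-\infty,\infty)$. One term dominates at almost every point,
and therefore
\begin{equation}\label{Umax}
U=\max_i\,(G_i+c_i)\qquad\text{on the disk.}
\end{equation}
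In particular $|\nabla U|\le\max_i|s_i|$. This bound is locally bounded for $w\neq0$ and is
$O(|w|^{-2/3})$ at $0$. So $U$ is continuous in $\C$, also on $E$. The use of piecewise harmonic
subharmonic limits for polynomial solutions of differential equations goes back to \cite{BR}.

\begin{lemma}\label{UG}
We have $U=G_1$.
\end{lemma}

\begin{proof}
The function $\mathcal V=U-G_1$ is continuous and bounded above, and it extends subharmonically to
the domain $\overline\C\setminus K$. It vanishes on $[0,\infty)$. Let
$\delta=\max_K\mathcal V=\sup\mathcal V$. If $\delta=0$, then $\mathcal V\equiv0$ by the maximum
principle. Suppose that $\delta>0$. Then the set $K_\delta=\{\mathcal V=\delta\}$ is nonempty and
contained in $K\setminus\{0\}$. We show that this is impossible, using the following consequence
of \eqref{Umax}:
\begin{quote}
$(*)$ $\mathcal V$ is nondecreasing along any path on which $G_1$ has the smallest derivative
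among the three branches of $G$.
\end{quote}
The arguments for $\overline\gamma$ are the same as those for $\gamma$.

\emph{The endpoint $w_2$.} If $t\ge t_{***}$, then $w_2\notin K_\delta$ by $(*)$ and Lemma
\ref{facts}(c), applied to a path going left from $w_2$. Let $t<t_{***}$ and $w_2\in K_\delta$. At
$w_2$ we have $s_1=s_2\ne s_3$. If $G_3-G_1$ has a positive derivative in the direction of
$\gamma$, then $(*)$ applies along $\gamma$, and $K_\delta$ contains an interior point of
$\gamma$. Otherwise it has a positive derivative in a direction arbitrarily close to the opposite
one. In that direction $G_2-G_1$ increases like $|w-w_2|^{3/2}$, since it is negative in the two
sectors next to $\gamma$. Then $(*)$ gives points of $K_\delta$ outside $K$, which is impossible.

\emph{Interior points of $\gamma$.} Let $x\in K_\delta$ be such a point. By \eqref{Umax}, for a
large constant $c$ the function $U+c|w|^2$ is locally convex in a punctured disk around $x$. By
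continuity it is convex in the disk. Suppose that the third branch attains the maximum in
\eqref{Umax} at a sequence of points tending to $x$. Convexity then gives
\[ U(w)\ge U(x)+\Re\big(s_3(x)(w-x)\big)-c|w-x|^2. \]
But $U\le\max(G_1,G_2)+\delta$ with equality at $x$. So $s_3(x)$ lies on the segment between
$s_1(x)$ and $s_2(x)$, and $\eta_3$ lies between $\eta_1$ and $\eta_2$. This contradicts Lemma
\ref{roots}(a). Thus only the first two branches occur near $x$, and $\mathcal V$ is constant on
$\gamma$ near $x$. By connectedness $\gamma\subset K_\delta$, and so $w_0\in K_\delta$.

\emph{Points of $(w_0,0)$.} By Lemma \ref{facts}(a) we can move from any such point to $0$ or to
$w_0$ with $\Lambda$ nondecreasing. If the point is in $K_\delta$, then $(*)$ and
$0\notin K_\delta$ give $w_0\in K_\delta$.

\emph{The point $w_0$.} We have shown that $w_0\in K_\delta$. This is already a contradiction for
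$t=t_{**}$ and for $t\ge t_{***}$. In the remaining case let $G^{(0)},G^{(1)},G^{(2)}$ be the
local branches at $w_0$. By Lemma \ref{facts}(b) the differences $G^{(1)}-G^{(0)}$ and
$G^{(2)}-G^{(0)}$ are real local coordinates. In these coordinates $U-G^{(0)}$ is convex, as
above, and its gradient takes only the values $(0,0)$, $(1,0)$, $(0,1)$. Hence
$U=\max_i(G^{(i)}+c_i)$ in a full neighborhood of $w_0$, and $c_i=\delta$ for some $i$. Then
$\mathcal V\ge\delta$ in the sector where $G_1=G^{(i)}$, which contradicts $K_\delta\subset K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

Take a disk as in Lemma \ref{wkb} that is disjoint from $K$. By Lemma \ref{UG}, the functions
$G_i+c_i-G_1$ with $i=2,3$ are nonpositive. They are nonconstant and harmonic, or identically
$-\infty$, so they are negative. Hence $c_1=0$, and on smaller disks
\[ \widetilde M_n=c_{1,n}k_{1,n}\big(1+O(e^{-cn})\big) \]
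for some $c>0$. Following a chain of disks from the positive axis, we see that $\widetilde M_n$ is
locally bounded in $\C\setminus(K\cup E)$.

We insert $\psi_n=\widetilde M_ne^{\lambda\Phi}$ in \eqref{ode}. This gives
$\mathcal T_n\widetilde M_n=O(1/n)$ locally uniformly in the same domain, where
\[ \mathcal T_nf=w\alpha_n\big(S_\eta f'+\tfrac12S_{\eta\eta}\eta_1'f\big)
+\lambda\sum_{l=0}^2\alpha_{l,n}\eta_1^l\,f \]
has bounded coefficients. By Proposition \ref{prop} we get $\mathcal T_nM_n=O(\varepsilon_n)$ on
some disk $B_0$.

We claim that this estimate holds locally uniformly in $\C\setminus(K\cup E)$. For $t=t_{**}$ the
functions $\mathcal T_nM_n$ lie in a fixed finite-dimensional space, and the claim is clear. For
$t>t_{**}$ the function $S_\eta^{1/2}\mathcal T_nM_n$ is meromorphic in $v$. Its poles are bounded
by a fixed divisor on $\mathcal S$, and the periods $1,\tau$ multiply it by constants of modulus
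one. Normalize such functions to have maximum modulus one outside small disks around the poles. By
Montel's theorem they then form a compact family that does not contain zero. So the maximum
outside these disks is at most a constant times the maximum on $B_0$, which proves the claim.

Now $\mathcal T_n(\widetilde M_n-M_n)=O(\varepsilon_n)$ is a first order linear equation, and its
leading coefficient is locally bounded away from zero. Integrating it from $B_0$ gives
$\widetilde M_n-M_n=O(\varepsilon_n)$ locally uniformly in $\C\setminus(K\cup E)$. The maximum
principle extends the estimate to $E\setminus K$ and to infinity. \qed

\section{Proof of Proposition \ref{prop}}\label{sec5}

\subsection{First step: a Laplace transform}

We reduce the problem to scalar orthogonality on a contour. A reduction of this kind, for a
different planar weight, is the starting point of \cite{BBLM}. The Airy weights below are from
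\cite{BK}, and multiple orthogonality for the functions $\rho_\nu$ was introduced in \cite{VY}.

Let $(a,b)=(\frac13,\frac23),(\frac23,\frac43),(\frac43,\frac53)$ for $j=0,1,2$. Then $a+b=j+1$
and $|2\cos\pi a|=|2\cos\pi b|=1$. For $p(w)=\sum_{l=0}^mp_lw^l$ we put, with $u=1/s$,
\begin{equation}\label{F}
F(s)=\sum_{l=0}^m\frac{p_l\,\Gamma(a+l)}{(\lambda(s-1))^{a+l}}=u^a(1-u)^{-m-a}q(u).
\end{equation}
The map $p\mapsto q$ is a linear bijection on the polynomials of degree at most $m$.

\begin{lemma}\label{reduction}
The polynomial $P=z^jp(z^3)$ belongs to $\mathcal P_n$ if and only if
\begin{equation}\label{orth}
\Big(\int_0^{e^{\pi i/3}\infty}+\int_0^{e^{-\pi i/3}\infty}\Big)q(u)u^kW(u)\,du=0,\qquad 0\le k<m,
\end{equation}
where $W(u)=u^{b-1}(1-u)^{-m-a}e^{-\lambda u}$ with principal branches.
\end{lemma}

\begin{proof}
By symmetry $\langle P,z^k\rangle=0$ unless $k\equiv j$ modulo $3$, and in that case the three
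terms in \eqref{form} are equal. The integral over $\overline\Gamma_0$ is a nonzero multiple of
$\chi^{(k)}(z)$, where $\chi(z)=\Ai((3\lambda)^{2/3}z)$. With $L_\theta$ the outward ray of
argument $\theta$, we have $\Gamma_1-\Gamma_2=2L_\pi-L_{\pi/3}-L_{-\pi/3}$. The Taylor series of
$P\chi^{(k)}$ has no exponents congruent to $2$ modulo $3$. So the integrals of
$P\chi^{(k)}e^{\lambda z^3}$ over the three rays add up to zero, and the orthogonality conditions
are
\[ \int_{L_{\pi/3}+L_{-\pi/3}}P(z)\chi^{(j+3k)}(z)e^{\lambda z^3}dz=0,\qquad 0\le k<m. \]

Let $\rho_\nu(w)=2w^{\nu/2}K_\nu(2\lambda\sqrt w)$, with $K_\nu$ the Macdonald function. The
formulas for $\Ai$ and $\Ai'$ in terms of $K_{1/3}$ and $K_{2/3}$ show that $z^j\chi^{(j)}dz$ is a
multiple of $w^{a-1}\rho_{b-a}\,dw$. We also have
\[ \chi^{(k+3)}=9\lambda^2\Big(z\frac d{dz}+k+1\Big)\chi^{(k)},\qquad
\lambda\rho_{\nu+1}=\Big(\nu-w\frac d{dw}\Big)\rho_\nu . \]
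So the conditions are equivalent to $\int p(w)w^{a-1}\rho_{b-a+k}(w)e^{\lambda w}dw=0$ for
$0\le k<m$, where the two rays may be rotated to $\arg w=\pm2\pi/3$. On these rays
\[ \rho_\nu(w)=\int_0^{e^{\pm\pi i/3}\infty}u^{\nu-1}e^{-\lambda(u+w/u)}\,du. \]
The double integrals converge absolutely, since $\Re w<0$, $\Re u>0$ and $\Re(w/u)>0$. The
integral over $w$ equals $F(1/u)$, and \eqref{orth} follows.
\end{proof}

\subsection{Second step: the contour and the RH problem}

Since $h(t,A)=0$, the function $H(u)=\Re\int_0^u r(x)(1-x)^{-1}dx$ is single-valued.

Let $t>t_{**}$. Then $H$ vanishes on $[u_1,0]$ and $[u_2,u_3]$. It is positive on $(0,u_2)$ and
$(u_3,\infty)$, and negative on $(-\infty,u_1)$. It has no critical points in $\C_+$. Its zero set
in $\C_+$ thus consists of disjoint arcs, with one end at each of $u_1,u_2,u_3,\infty$. The
maximum principle excludes an arc from $u_2$ to $u_3$. So an arc $\ell$ joins $u_1$ to $u_2$, and
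the other arc joins $u_3$ to infinity.

For $t=t_{**}$ we put $u_1=0$ and $u_2=u_3=T$. Then $H=\Re u-t\log|1-u|$, and the arc $\ell$ is
the upper half of the Szeg\H o curve $|u-1|=e^{\Re u/t}$, $\Re u\le T$.

In both cases let $\mathcal B$ be the domain bounded by $\ell\cup\overline\ell$, and let
\[ \Delta=[u_1,0]\cup\ell\cup\overline\ell\cup[u_2,u_3]. \]
The segments are oriented from left to right, and $\ell,\overline\ell$ from $u_1$ to $u_2$. Put
$H^*=H$ in $\mathcal B$ and $H^*=-H$ outside. Then $H^*>0$ on both sides of each open arc of
$\Delta$, and $H^*<0$ on $(u_3,\infty)$.

We deform the two rays in \eqref{orth} onto $\Delta\cup[u_3,\infty)$. The resulting weight
$\widehat W$ equals $W$ on $\ell\cup\overline\ell$. It equals $-(W_++W_-)=\pm|W|$ on $(u_1,0)$ and
$W_++W_-=\pm|W|$ on $(u_2,\infty)$. If $q$ satisfies \eqref{orth}, then the row vector
\[ Y(u)=\Big(q(u),\ \frac1{2\pi i}\int\frac{q(x)\widehat W(x)}{x-u}\,dx\Big) \]
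has the jump matrix $\left(\begin{smallmatrix}1&\widehat W\\0&1\end{smallmatrix}\right)$ and is
$(O(u^m),O(u^{-m-1}))$ at infinity. We open lenses around $\Delta$ as usual \cite{Deift}. The jump
matrices become
\begin{equation}\label{jumps}
\begin{pmatrix}0&\widehat W\\-1/\widehat W&0\end{pmatrix}\ \text{on }\Delta,\qquad
\begin{pmatrix}1&0\\1/\widehat W&1\end{pmatrix}\ \text{on the lips.}
\end{equation}

Let $\epsilon=\pm1$ in $\C_\pm$. Define
\begin{equation}\label{E}
\mathcal E(u)=\eta^{a-j/3}u^{-j/3}(1-u)^{m+a}(ur)^{-1/2}e^{\lambda\varphi},
\end{equation}
positive on $(0,1)$ and continued into $\C_\pm$. The next two steps prove the following.

\begin{lemma}\label{qasym}
For large $n$ the solutions of \eqref{orth} form a one-dimensional space. A suitable generator
satisfies $q=(\Theta_n+O(\varepsilon_n))\mathcal E$ locally uniformly in
$\mathcal B\setminus[u_1,0]$. For each $\delta>0$ there is a disk around $0$ on which
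$|q|\le e^{\delta\lambda}$ for large $n$.
\end{lemma}

\subsection{Third step: parametrices for $t>t_{**}$}

Let $\Theta(v)$ be meromorphic, with poles only at $e$ and $\infty_2$, and with
\begin{equation}\label{mult}
\Theta(v+1)=(-1)^{n+1}\Theta(v),\qquad \Theta(v+\tau)=e^{-2\pi in\beta}\Theta(v).
\end{equation}
The function $\Theta_n$ is an example. Put $f_1=\Theta\mathcal E$ in $\C_\pm$. Let $f_2$ in
$\C_\mp$ be the continuation of $(1+e^{\pm2\pi ib})f_1$ from $\C_\pm$ across $(u_1,0)$. Define
\[ (\Pi,\Xi)=\begin{cases}(f_1,\,-\epsilon Wf_2)&\text{in }\mathcal B,\\
(f_2,\ \epsilon Wf_1)&\text{outside }\mathcal B.\end{cases} \]

\begin{lemma}
The row $(\Pi,\Xi)$ is analytic in $\C\setminus\Delta$ and has the jump \eqref{jumps} on $\Delta$.
At each $x\in\{0,u_1,u_2,u_3\}$, both $\Pi W^{1/2}$ and $\Xi W^{-1/2}$ are $O(|u-x|^{-1/4})$. If
$\Theta$ has poles of order at most $k$ at $e$ and $l$ at $\infty_2$, then $\Pi=O(u^{m-1+k})$ and
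$\Xi=O(u^{-m-1+l})$ at infinity.
\end{lemma}

\begin{proof}
The orders are read off from \eqref{E}, using $\lambda t=m+j/3$ and $a+b=j+1$. Here
$\eta\sim cu^{1/2}$ at $0$. At $e$ we have $\eta\sim c/u$ and $\varphi$ is regular. At $\infty_2$
we have $\eta\sim u$, and $\varphi-u+t\log u$ is regular. In the same way, $f_1$ and $Wf_2$ extend
analytically to $u=1$ from each half plane.

The jumps on $\ell$, $\overline\ell$ and $(u_1,0)$ hold by definition. For $(u_2,u_3)$, continue
$f_1$ along the loop that goes down through $(u_2,u_3)$ and up through $(u_1,0)$. Then $v$
increases by $1$, and $\varphi$ increases by $h+\pi it=\pi it$. The function $\eta$ is never real
on the loop, since real $\eta$ forces $u$ and $r$ to be real. The five factors in \eqref{E} are
thus multiplied by
\[ 1,\quad e^{2\pi ij/3},\quad e^{-2\pi ia},\quad -1,\quad e^{\pi in/3}. \]
By \eqref{mult}, $f_1$ is multiplied by $e^{-2\pi ia}=(1+e^{-2\pi ia})(1+e^{2\pi ib})$. Together
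with the reflected loop this gives $f_{1,\pm}=(1+e^{\mp2\pi ia})f_{2,\mp}$ on $(u_2,u_3)$, which
is the required jump.

It remains to exclude jumps on the three other real intervals. The function $f_1$ is analytic
across $(0,u_2)$. On $(u_3,\infty)$ we have $v_+-v_-=\tau$ and
$\lambda(\varphi_+-\varphi_-)=2\pi in\beta$. There $\arg\eta=0$ from both sides, and
$(ur)^{-1/2}$ changes sign. So $\epsilon Wf_1$ has no jump on $(u_3,\infty)$, by \eqref{mult}. It
has integer order at infinity, and hence no jump on $(-\infty,u_1)$ either. Finally, at each
branch point $x$ the function $W^{1/2}f_1$ is a series in the powers $(u-x)^{-1/4+k/2}$, so it
changes sign after two turns. Inserting this in the relation between $f_1$ and $f_2$ on the
adjacent cut shows that $\epsilon Wf_2$ has no jump on $(0,u_2)$, and that $f_2$ has none outside
$[u_1,u_3]$.
\end{proof}

We do not normalize the outer parametrix $N$ at infinity, and for this reason no degrees have to
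be excluded. Its first row comes from $\Theta_n$. Its second row comes from a function
$\widetilde\Theta$ with poles bounded by $2e+\infty_2$. By the lemma and Liouville's theorem,
$\det N$ is constant.

The possible $\widetilde\Theta$ form a space of dimension three, by the Riemann--Roch theorem. The
determinant vanishes only if $\widetilde\Theta/\Theta_n$ is a rational function of $u$. As
$\Theta_n$ has at most one zero, this function must be a polynomial of degree at most one. So we
can arrange $\det N=1$. The spaces depend continuously on the multipliers in \eqref{mult}, which
lie in a compact set. We may thus choose $\widetilde\Theta$ uniformly bounded away from its poles.
Both rows then satisfy
\begin{equation}\label{bounds}
|\Pi|^2|W|=O(e^{\lambda H^*}),\qquad |\Xi|^2/|W|=O(e^{-\lambda H^*})
\end{equation}
away from $1$ and the branch points, up to a fixed power of $|u|$ at infinity.

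The local parametrices are the known ones. At $u_3$ we use the Airy parametrix \cite{Deift}. At
$0$, where $H=\Re\zeta^{1/2}$ in a local coordinate $\zeta$, we use the Bessel parametrix of order
$b-1>-1$ \cite{KMVV}. At $u_1$ and $u_2$ we use the Airy parametrix for three arcs, see
\cite[section 4.5]{BM}, \cite{AY} and \cite[section 4.3]{KT}. It requires
$H^*=|\Re\zeta^{3/2}|$ in a local coordinate, and that the weights on the outward oriented arcs
are nonzero multiples of one analytic function and add up to zero. Both conditions hold here. Each
local parametrix $N_{\rm loc}$ has the exact jumps in a small disk. By the lemma its prefactor is
analytic, and by \eqref{bounds} we have $N_{\rm loc}N^{-1}=I+O(1/n)$ on the boundary.

With the lenses opened, let $Z=YN_{\rm loc}^{-1}$ in the disks and $Z=YN^{-1}$ outside. The jumps
of $Z$ are $I+O(1/n)$ on the circles. They are exponentially close to $I$ elsewhere, by
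\eqref{bounds}. The orders at infinity show that $Z\to(c,0)$ for some constant $c$. Small norm
theory \cite{Deift} gives $Z=c\,((1,0)+O(1/n))$. In particular $c=0$ implies $q=0$. Since
\eqref{orth} always has a nonzero solution, the solution space has dimension one. Taking $c=1$
gives the asymptotics in Lemma \ref{qasym}. The bound near $0$ follows from \eqref{bounds} on a
small circle and the maximum principle.

\subsection{Fourth step: parametrices for $t=t_{**}$}

Put $\nu=\frac16$ for $j=0,2$ and $\nu=-\frac16$ for $j=1$. Then $\sigma=b-1-\nu$ and $a+\nu$ both
lie in $\Z+\frac12$. Let $f=e^{\lambda u}u^{-\nu}(T-u)^{-\nu}$ and $\sigma_3=\diag(1,-1)$, and
define
\[ N=f^{\sigma_3}\ \text{ in }\mathcal B,\qquad
N=\begin{pmatrix}0&\epsilon Wf\\-1/(\epsilon Wf)&0\end{pmatrix}\ \text{ outside }\mathcal B. \]
The half-integer conditions make $\epsilon Wf$ analytic outside $\overline{\mathcal B}$, and $N$
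has the jump \eqref{jumps} on $\Delta$. At infinity $\epsilon Wf$ has exact order $u^{-m-1}$ for
$j=0,2$, and $u^{-m}$ for $j=1$.

\paragraph{The point $0$.}
We use a confluent hypergeometric parametrix, as for a Fisher--Hartwig singularity \cite{DIK}. The
coordinate $\zeta=\lambda\varphi(u)$ maps $\Delta$ to the rays $\arg\zeta=\pm\pi/2$. Let
$\varpi=\zeta^{b-1}e^{-\zeta}$, and let $\mathbf M$ and $U$ be the functions of
\cite[section 13.2]{DLMF}. For $\kappa\in\Z+\frac12$ consider the row with first entry
$\mathbf M(\kappa,b,\zeta)$ and second entry
\[ -e^{\pi i\kappa}\frac{\varpi\,U(\kappa,b,\zeta)}{\Gamma(b-\kappa)}\quad(\Re\zeta>0),\qquad
-e^{\pi i\kappa}\frac{(-\zeta)^{b-1}U(b-\kappa,b,-\zeta)}{\Gamma(\kappa)}\quad(\Re\zeta<0). \]
By the connection formula \cite[(13.2.41)]{DLMF} it has the jumps of $Y$, with $\varpi$ in place
of $W$. Let $\Psi$ have the rows $\kappa=\sigma+1$ and $\kappa=\sigma$. After scaling the rows and
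opening lenses, $\Psi=(I+O(1/\zeta))(e^\zeta\zeta^{-\nu})^{\sigma_3}$ in the right half plane.

\paragraph{The point $T$.}
Define $\zeta$ by $\frac12\zeta^2=\lambda(u-t\log(u-1))$ and $\zeta'(T)>0$. The right side has a
double zero at $T$, because $t\log t=T$. The contour is mapped to the rays
$\arg\zeta=0,\pm3\pi/4$. Let $\varpi=e^{\pm\pi i(m+a)}e^{-\zeta^2/2}$ in $\C_\pm$, and let
$D_\kappa$ be the parabolic cylinder function. For $\kappa\in\nu+\Z$ consider the row with first
entry $e^{\zeta^2/4}D_\kappa(\zeta)$. Its second entry is
$-e^{\pi i(m+a+\kappa)}e^{-\zeta^2/4}D_\kappa(-\zeta)$ in the left sector, and
\[ \pm e^{\pm\pi i(m+a+(\kappa+1)/2)}\frac{\sqrt{2\pi}}{\Gamma(-\kappa)}\,
e^{-\zeta^2/4}D_{-\kappa-1}(\mp i\zeta) \]
in the upper and lower sectors. This row has the jumps of $Y$ with $\varpi$ in place of $W$,
because $a+\kappa\in\Z+\frac12$ and
\[ D_\kappa(\zeta)=e^{\pm\pi i\kappa}D_\kappa(-\zeta)
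+\frac{\sqrt{2\pi}}{\Gamma(-\kappa)}e^{\pm\pi i(\kappa+1)/2}D_{-\kappa-1}(\mp i\zeta). \]
Let $\Psi$ have the rows $\kappa=\nu-1$ and $\kappa=\nu$. After scaling the rows and opening
lenses, $\Psi=(I+O(1/\zeta))(e^{\zeta^2/2}(-\zeta)^{-\nu})^{\sigma_3}$ in the left sector. The
diagonal error terms are $O(\zeta^{-2})$.

\paragraph{Matching.}
At both points the same expansion holds in the other sectors, multiplied by the jump on $\Delta$.
We set $N_{\rm loc}=d^{\sigma_3}\Psi\,(\varpi/W)^{\sigma_3/2}$, where $d(u)$ is chosen so that the
leading term in $\mathcal B$ is $f^{\sigma_3}$. Then $d$ is analytic and nonzero, and
\[ N_{\rm loc}N^{-1}=d^{\sigma_3}(I+O(1/\zeta))d^{-\sigma_3} \]
on the circles. Around $0$ we have $|\zeta|\asymp\lambda$ and $|d|^2\asymp\lambda^{2\nu+1-b}$,
with exponent $\frac23,-\frac23,-\frac13$ for $j=0,1,2$. Around $T$ we have
$|\zeta|\asymp\lambda^{1/2}$ and $|d|^2\asymp\lambda^\nu$. So the row $Z$, defined as in the third
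step, has jumps $I+O(n^{-1/3})$. At infinity it tends to a multiple of $(1,0)$ if $j=0,2$, and of
$(0,1)$ if $j=1$. The statements on the dimension and on the size near $0$ follow as before.

We now have $X=u/(T-u)$ and
\[ \mathcal E=e^{\lambda u}u^{a-2j/3-1/2}(T-u)^{a-j/3-1/2}. \]
In $\mathcal B$, outside the lenses and disks, $q=Z_1f$. For $j=0,2$ this gives
$q=(1+O(n^{-1/3}))f$, and $f/\mathcal E$ equals $1$ and $X^{1/3}$, in agreement with
\eqref{Thetacrit}.

For $j=1$ we need the first correction. Up to $O(n^{-2/3})$, the matrix $N_{\rm loc}N^{-1}-I$ has
only a $21$-entry, and its leading term has a simple pole at the center of the disk. Hence $Z_1$
is the sum of the two principal parts, up to $O(n^{-2/3})$. In $\mathcal B$ this entry is
$(N_{\rm loc})_{21}/f$. Outside $\mathcal B$ the function $(N_{\rm loc})_{21}$ matches $N_{21}$,
which is a unimodular constant times
\[ (1-u)^m\Big(\frac{u-1}u\Big)^{1/2}\Big(\frac{u-1}{u-T}\Big)^{1/6}. \]
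The two special functions in $(N_{\rm loc})_{21}$ have the following leading terms:
\[ \begin{array}{c|cc}
&\text{outside }\mathcal B&\text{in }\mathcal B\\ \hline
\Gamma(\frac56)\mathbf M(\frac12,\frac43,\zeta)&(-\zeta)^{-1/2}&\pi^{-1/2}\Gamma(\frac56)\,e^\zeta\zeta^{-5/6}\\[2pt]
e^{\zeta^2/4}D_{-1/6}(\zeta)&\zeta^{-1/6}&\sqrt{2\pi}\,\Gamma(\frac16)^{-1}e^{\zeta^2/2}(-\zeta)^{-5/6}
\end{array} \]
Since $\zeta'(0)=\lambda T$ and $\zeta'(T)=\sqrt{\lambda/t}$, we obtain, up to that constant,
\[ Z_1=\lambda^{-1/3}T^{-2/3}\left(\frac{\Gamma(5/6)}{\sqrt\pi}\,\frac1u
+(-1)^m\frac{\sqrt{2\pi}\,t^{2/3}}{\Gamma(1/6)}\,\frac1{T-u}+O(n^{-1/3})\right). \]
Finally $\Gamma(\frac16)\Gamma(\frac56)=2\pi$, $(-1)^m=(-1)^{n+1}$ and $f/(u\mathcal E)=X^{-1/3}$.
Multiplying $q$ by a constant of order $n^{1/3}$ gives the second line of \eqref{Thetacrit}. This
proves Lemma \ref{qasym}.

\subsection{Proof of Proposition \ref{prop}}

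Lemmas \ref{reduction} and \ref{qasym} give $\dim\mathcal P_n=1$. For $\Re w>0$, Hankel's formula
inverts \eqref{F}:
\begin{equation}\label{hankel}
w^{a-1}p(w)e^{\lambda w}=\frac\lambda{2\pi i}\int F(s)e^{\lambda sw}\,ds,
\end{equation}
where the contour goes counterclockwise around $(-\infty,1]$.

For $\Re s>1$ let $w_+(s)$ and $w_-(s)$ be the solutions of \eqref{seq} that correspond to $r$ and
$-r$. We claim that
\begin{equation}\label{signs}
\Im w_+<0\le\Im w_-\qquad\text{for }\Re s>1,\ \Im s>0 .
\end{equation}
Such an $s$ is not a root of \eqref{seq} for any $w>0$, by Lemma \ref{roots}(b). Nor is it a root
for $w<0$, because the third root $1-2\Re s$ would be negative, contrary to Lemma \ref{roots}(c).
If $A<0$, then $w_\pm\neq0$, and \eqref{signs} follows from $w_\pm\sim\pm|A|^{1/2}s^{-3/2}$ at
infinity. If $A=0$, it follows from $w_+=(Ts-1)/(s^2(s-1))$ and $w_-=0$.

On a vertical line we have $d\Re\varphi=\Im w_+\,d\Im s$ and $dH=\Im(w_+-w_-)\,d\Im s$. By
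\eqref{signs}, both $\Re\varphi$ and $H$ decrease strictly to $0$ as $|\Im s|$ grows. In
particular $H>0$ for $\Re s>1$. This half plane therefore corresponds to a subset of $\mathcal B$,
and Lemma \ref{qasym} gives
\[ F(s)=(\Theta_n+O(\varepsilon_n))\,w_+(s)^{a-j/3}(ur)^{-1/2}e^{\lambda\varphi} \]
locally uniformly there.

Fix $w^\circ>0$ and let $s^\circ=s_1(w^\circ)>1$. In \eqref{hankel} we use the segment from
$s^\circ-iL$ to $s^\circ+iL$, continued by two horizontal rays to the left. Since
$\varphi(1/s^\circ)>0$, the bound near $u=0$ in Lemma \ref{qasym} makes the rays exponentially
negligible once $L$ is large. On the segment, $\Re(\varphi+sw^\circ)$ has its only maximum at
$s^\circ$. This is a nondegenerate saddle point, because $s_1$ is the local inverse of $w_+$.

The saddle point method thus applies uniformly for complex $w$ near $w^\circ$, with saddle
$s=s_1(w)$. It gives
\[ w^{j/3}p(w)e^{\lambda w}=\sqrt{\frac\lambda{2\pi}}\,(\Theta_n+O(\varepsilon_n))\,
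w\Big(\frac{-s_1'(w)}{ur}\Big)^{1/2}e^{\lambda\Phi}. \]
By the last identity in \eqref{param},
\[ w\Big(\frac{-s_1'}{ur}\Big)^{1/2}=\frac{\eta_1}{S_\eta^{1/2}}
=\frac{\xi_1}{(3\xi_1^2-2z^2\xi_1-Tz)^{1/2}} . \]
So $P_n(z)=\sqrt{2\pi/\lambda}\,z^jp(z^3)$ has the required asymptotics. This proves Proposition
\ref{prop}, and with it Theorem \ref{thm2}. \qed

\end{document}
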